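\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{corollary}[defi]{Corollary}
\newtheorem{question}[defi]{Question}

\newcommand{\db}[1]{[\![#1]\!]}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}

\title{Derived equivalences between blocks of profinite groups\\ with crystallographic defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the blocks of profinite groups whose defect groups are finitely generated, virtually abelian and without non-trivial finite normal subgroups. Over the Witt vectors, and over the residue field for odd $p$, the Morita and derived equivalence classes coincide and correspond bijectively to $p$-adic space groups equipped with a cohomology class. In particular the derived category determines the defect group and the block pro-fusion system. Just outside this class we find isomorphic $p$-adic blocks with non-isomorphic pro-fusion systems.
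\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $\OO$ be its ring of Witt vectors, and let $\Lambda\in\{k,\OO\}$. Much of block theory is organized around two problems. One is to list the blocks with a given defect group up to Morita or derived equivalence. The other is to decide how much of the local structure of a block can be read off from its category of modules. The second problem is delicate even for a finite $p$-group $D$: the ring $\OO D$ determines $D$ \cite{RS,We}, but $kD$ need not when $p=2$ \cite{GMR}.

For profinite groups, defect groups were introduced in \cite{FM1} and block pro-fusion systems in \cite{EFM}. The first problem has been studied for procyclic defect groups in \cite{FM2}. Eisele, Franquiz Flores and MacQuarrie \cite{EFM} showed that a $k$-block with infinite dihedral defect group is Morita equivalent to $k\db{D_{2^\infty}}$. Eisele and MacQuarrie \cite{EM} showed that a block with defect group $\Z_p^n$ is Morita equivalent to a twisted group algebra $\OO_\alpha\db{\Z_p^n\rtimes E}$. In this paper we solve both problems for a class of defect groups containing all of these.

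A \emph{space group} is a profinite group $L$ with an open normal subgroup $T\cong\Z_p^d$ such that $C_L(T)=T$. Its \emph{point group} is the finite group $W=L/T$. A pro-$p$ group is \emph{crystallographic} if it is a space group. Equivalently, it is finitely generated and virtually abelian and has no non-trivial finite normal subgroup. Every just infinite pro-$p$ group of finite coclass is an example \cite{LM}. By a \emph{pair} we mean $(L,\alpha)$, with $L$ a space group and $\alpha\in H^2(W,k^\times)$.

\begin{thm}[see Theorems~\ref{thm existence} and~\ref{thm main}]\label{intro A}
Let $B$ be a block over $\Lambda$ of a profinite group, with crystallographic defect group $D$.
\begin{enumerate}
\item There is a pair $(L,\alpha)$ such that $B$ is Morita equivalent to $\Lambda_\alpha\db L$, the group $D$ is a Sylow $p$-subgroup of $L$, and the block pro-fusion system of $B$ is $\F_D(L)$. Every pair occurs.
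\item Suppose that $\Lambda=\OO$ or that $p$ is odd. For an arbitrary block $B'$ over $\Lambda$ of a profinite group, the following are equivalent:
\begin{enumerate}
\item $B$ and $B'$ are derived equivalent;
\item $B$ and $B'$ are Morita equivalent;
\item $B'$ has crystallographic defect group, and the pairs of $B$ and $B'$ are isomorphic.
\end{enumerate}
\end{enumerate}
\end{thm}

Part (1) extends the results just quoted, by reductions like those of \cite{EM}. Our main result is part (2). It says that for these blocks the defect group, the pro-fusion system and the twisting class are all derived invariants. Neither ``virtually abelian'' nor ``without finite normal subgroups'' can be omitted, even if we consider only isomorphisms of algebras in characteristic zero.

\begin{thm}[see Theorems~\ref{thm two} and~\ref{thm odd}]\label{intro B}
In each of the following cases there are two principal blocks with the stated defect group which are isomorphic as topological algebras, but whose block pro-fusion systems are not isomorphic:
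\begin{enumerate}
\item $p=2$, the coefficient ring is $\Z_2$, and the defect group is $D_8\times\Z_2$;
\item $p$ is any odd prime, the coefficient ring is $\OO$, and the defect group is the Heisenberg group of dimension $5$ over $\Z_p$.
\end{enumerate}
\end{thm}

The first example also has a finite version: there is no $n$ such that the principal block algebra over $\Z/2^n\Z$ always determines the fusion system of a finite group (Corollary~\ref{cor finite}).

To prove Theorem~\ref{intro A}(2), we regard $\Lambda_\alpha\db L$ as an order over its centre $\Lambda\db T^W$. The derived category sees the ramification of this order, and purity of the branch locus then recovers the ring $\Lambda\db T$ with its $W$-action. Passing from an order to such a Galois cover is an idea from the theory of tame orders \cite{Ar,RV}. The Brauer class gives an element of $H^2(W,\Lambda\db T^\times)$, from which we must still extract the lattice $T$ and the extension $L$. Over $\OO$ this could be done as in Whitcomb's argument for metabelian groups \cite{Wh}. We give a construction that also works over $k$, modelled on the use of Frobenius lifts by Coleman \cite{Co} and Oliver \cite{Ol}.

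We do not settle the invariance of defect groups or fusion systems for blocks of finite groups over $\OO$. Nor do we obtain Theorem~\ref{intro A}(2) in full for $\Lambda=k$ and $p=2$; see Section~\ref{section questions}.

\section{Preliminaries}

Throughout, $k^\times$ is embedded in $\OO^\times$ by Teichm\"uller representatives. Blocks over $k$ and over $\OO$ correspond under reduction and have the same defect groups \cite[\S2]{EM}.

\subsection{Space groups}

The subgroup $T$ of a space group $L$ consists of the elements with open centralizer, so it is characteristic. An isomorphism of pairs is an isomorphism $L\to L'$ whose effect on point groups carries $\alpha$ to $\alpha'$.

\begin{lemma}\label{lemma Delta}
Let $G$ be a profinite group with an open normal subgroup $T_0\cong\Z_p^d$, and put $C=C_G(T_0)$. The elements of finite order in $C$ form a finite normal subgroup $\Delta$ of $G$. If $T_0\Delta\leq H\leq G$, then $H/\Delta$ is a space group, with $T=(H\cap C)/\Delta$.
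\end{lemma}

\begin{proof}
The centre of $C$ has finite index, so $[C,C]$ is finite by Schur's theorem. The abelian group $C/[C,C]$ is the product of a finite group and $\Z_p^d$. Hence $\Delta$ is a finite subgroup and $C/\Delta\cong\Z_p^d$. If $h\in H$ centralizes $(H\cap C)/\Delta$, then $[h,T_0]\leq T_0\cap\Delta=1$, so $h\in C$.
\end{proof}

Conversely, a finite normal subgroup of a space group centralizes $T$, so it is trivial. This proves the equivalence of the two descriptions of crystallographic groups in the introduction. Sylow $p$-subgroups of space groups are crystallographic.

\subsection{Blocks and pro-fusion systems}

\begin{prop}[{\cite[Theorem 1.1 and \S3]{EM}}]\label{prop EM}
Let $B$ be a block of a profinite group $G$, with defect group $D$.
\begin{enumerate}
\item If $B$ has finitely many simple modules, then there is a closed normal subgroup $N$ such that $G/N$ is virtually pro-$p$ and the projection maps $B$ isomorphically onto a block of $G/N$.
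\item If $D$ is finitely generated, then such an $N$ exists and may be taken to be a pro-$p'$ group. The image of $B$ then has defect group $DN/N\cong D$.
\end{enumerate}
\end{prop}

When $D$ is finitely generated we always replace $G$ by such a quotient. Then $G$ is countably based and $D$ is open in $G$, so the block pro-fusion system $\F$ of \cite[Definition 3.8]{EFM} is defined. We need only the following description of it.

\begin{prop}[{\cite[Remark 3.5 and Theorem 3.9]{EFM}}]\label{prop EFM}
In this situation let $N_1\geq N_2\geq\cdots$ be open normal pro-$p$ subgroups of $G$ with trivial intersection. They are contained in $D$. For large $j$, the block $B_j$ of $G/N_j$ corresponding to $B$ has defect group $D/N_j$. Moreover $\F=\varprojlim_i\F/N_i$, and for large $i$ the system $\F/N_i$ is the quotient by $N_i/N_j$ of a fusion system of $B_j$ on $D/N_j$, for some $j\geq i$.
\end{prop}

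For a Sylow $p$-subgroup $P$ of $G$, write $\F_P(G)$ for the pro-fusion system given by conjugation in $G$. By Proposition~\ref{prop EFM} and Brauer's third main theorem, it is the pro-fusion system of the principal block.

We will use the two Fong reductions for finite groups in the following form; see \cite{Da}, \cite[Theorems 1.8 and 1.12]{KP}, \cite{KS} and \cite[\S6.8]{Li}.

\begin{prop}\label{prop Fong}
Let $X$ be a finite group, $N\unlhd X$, and $e$ a block idempotent of $\Lambda N$ of defect zero, with stabilizer $X_e$.
\begin{enumerate}
\item There are a normalized cocycle $\alpha\in Z^2(X_e/N,k^\times)$ and a map $\pi:X_e\to(\Lambda Ne)^\times$ such that $\pi(n)=ne$ for $n\in N$, the unit $\pi(x)$ acts on $\Lambda Ne$ as $x$ does, and $\pi(xy)=\alpha(xN,yN)\pi(x)\pi(y)$. Thus $xe\mapsto\pi(x)\otimes xN$ is an isomorphism
\[\Lambda X_ee\cong\Lambda Ne\otimes_\Lambda\Lambda_\alpha[X_e/N].\]
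\item The blocks of $X$ covering $e$ correspond to the blocks of $\Lambda_\alpha[X_e/N]$. Each has a defect group in $X_e$ which the quotient map $X_e\to X_e/N$ carries isomorphically onto a defect group of the corresponding block. For suitable maximal Brauer pairs this is an isomorphism of fusion systems.
\end{enumerate}
\end{prop}

Recall also that if a finite group $Y$ has a normal $p$-subgroup containing its own centralizer, then each twisted group algebra $\Lambda_\alpha Y$ with $\alpha\in H^2(Y,k^\times)$ is a single block. Its defect groups are the Sylow $p$-subgroups of $Y$, and its fusion system is that of $Y$.

\subsection{Derived equivalence}

Derived equivalences are $\Lambda$-linear and refer to the underlying abstract algebras; no continuity is assumed. We use the following results of Rickard \cite{Ri1}, \cite[Theorem 2.1]{Ri2}. If $A$ and $A'$ are derived equivalent, then $A'\cong\operatorname{End}(X)^{\rm op}$ for a tilting complex $X$ over $A$. The action of $Z=Z(A)$ on $X$ identifies $Z$ with $Z(A')$. For any flat commutative $Z$-algebra $V$, the algebras $A\otimes_ZV$ and $A'\otimes_ZV$ are derived equivalent over $V$. If $\Lambda=\OO$ and both algebras are $p$-torsion free, then $A/pA$ and $A'/pA'$ are derived equivalent over $k$.

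\section{Blocks with crystallographic defect groups}

Let $(L,\alpha)$ be a pair, and let $\varepsilon\in Z^2(W,T)$ be a cocycle describing the extension $L$. The ring $S=\Lambda\db T$ is a power series ring over $\Lambda$, and
\begin{equation}\label{eq crossed}
\Lambda_\alpha\db L=\bigoplus_{w\in W}Su_w,\qquad u_ws=w(s)u_w,\qquad u_vu_w=\varepsilon(v,w)\alpha(v,w)u_{vw}.
\end{equation}

\begin{lemma}\label{lemma centre}
The centre of $\Lambda_\alpha\db L$ is $Z=S^W$. It is a complete Noetherian local normal domain with residue field $k$, and $S$ is a finite $Z$-module.
\end{lemma}

\begin{proof}
The group $W$ acts faithfully on the domain $S$, so $S$ is its own centralizer in \eqref{eq crossed}. This gives the first claim. Let $t_1,\dots,t_d$ be a basis of $T$. The coefficients of the polynomials $\prod_{w\in W}(X-w(t_i-1))$ topologically generate a complete Noetherian local $\Lambda$-subalgebra of $Z$, and $S$ is finite over it. The rest follows.
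\end{proof}

\begin{prop}\label{prop reduction}
Let $G$, $T_0$ and $\Delta$ be as in Lemma~\ref{lemma Delta}. Let $B$ be a block of $G$ which covers a block $e$ of $\Delta$ of defect zero, and put $L=G_e/\Delta$. Then $L$ is a space group, and $B$ is a full matrix algebra over $\Lambda_\alpha\db L$ for some $\alpha\in H^2(W,k^\times)$. There is an isomorphism from a defect group $D$ of $B$ onto a Sylow $p$-subgroup $P$ of $L$ which identifies the pro-fusion system $\F$ of $B$ with $\F_P(L)$.
\end{prop}

\begin{proof}
Since $T_0$ centralizes $\Delta$, we have $T_0\Delta\leq G_e$. So $L$ is a space group by Lemma~\ref{lemma Delta}. Let $f$ be the sum of the $G$-conjugates of $e$. Then $\Lambda\db Gf$ is a full matrix algebra over $\Lambda\db{G_e}e$.

Apply Proposition~\ref{prop Fong}(1) to $G/T_0$ and its normal subgroup $\Delta T_0/T_0\cong\Delta$, and pull $\pi$ and $\alpha$ back to $G_e$. We obtain
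\[\Lambda\db{G_e}e\cong\Lambda\Delta e\otimes_\Lambda\Lambda_\alpha\db L,\]
where $\alpha$ is a cocycle of the finite group $G_e/\Delta T_0$. This group is an extension of $W$ by a $p$-group, and $k^\times$ is uniquely $p$-divisible. So the class of $\alpha$ is inflated from $W$. The algebra $\Lambda\Delta e$ is a matrix algebra, and $\Lambda_\alpha\db L$ is indecomposable by Lemma~\ref{lemma centre}. Hence $B=\Lambda\db Gf$, and the statement about matrix algebras follows.

Put $T_j=T_0^{p^j}$, and use the same symbol for its image in $L$. For large $j$ the group $W$ acts faithfully on $T/T_j$, so $T/T_j$ is self-centralizing in $L/T_j$. By Proposition~\ref{prop Fong}(2) and the remark following it, every fusion system of $B_j$ on $D/T_j$ is isomorphic to $\F_{P/T_j}(L/T_j)$. The isomorphism is composed of conjugations and the quotient map by $\Delta$, so it maps $T_0/T_j$ onto $T_0/T_j$.

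By Proposition~\ref{prop EFM}, for each large $i$ there is therefore an isomorphism $D/T_i\to P/T_i$ which maps $T_0/T_i$ onto $T_0/T_i$ and $\F/T_i$ onto $\F_{P/T_i}(L/T_i)$. Such an isomorphism preserves the powers of $T_0/T_i$. So the finite non-empty sets of these isomorphisms form an inverse system. Any element of its limit is as required.
\end{proof}

\begin{thm}\label{thm existence}
Let $B$ be a block of a profinite group with crystallographic defect group $D$. Then there is a pair $(L,\alpha)$ such that $D$ is a Sylow $p$-subgroup of $L$, the block $B$ is Morita equivalent to $\Lambda_\alpha\db L$, and its pro-fusion system is $\F_D(L)$. Every pair arises in this way.
\end{thm}

\begin{proof}
By Proposition~\ref{prop EM} we may assume that $D$ is open in $G$. Then $G$ has an open normal subgroup $T_0\cong\Z_p^d$, and $T_0\leq D$. Let $\Delta$ be as in Lemma~\ref{lemma Delta} and put $T_j=T_0^{p^j}$. The finite normal subgroup $D\cap\Delta$ of $D$ is trivial, so $D\cap\Delta T_j=T_j$. Thus for large $j$ the defect group $D/T_j$ of $B_j$ meets the image of $\Delta$ trivially. This intersection is a defect group of a block of $\Delta$ covered by $B_j$ \cite[\S6.8]{Li}. So the blocks of $\Delta$ covered by $B$ have defect zero, and Proposition~\ref{prop reduction} applies.

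Given a pair $(L,\alpha)$, represent $\alpha$ by a central extension of $W$ by a cyclic $p'$-group $\Delta$ and a linear character of $\Delta$. Let $G$ be the pullback of this extension to $L$, and let $e$ be the idempotent of the character. Then $\Lambda\db Ge\cong\Lambda_\alpha\db L$, and Proposition~\ref{prop reduction} applies with $T_0=T$.
\end{proof}

We call $(L,\alpha)$ a pair of $B$. We show next that our class of blocks is closed under derived equivalence. Here $p$ is arbitrary.

\begin{prop}\label{prop closed}
If a block $B'$ of a profinite group is derived equivalent to $\Lambda_\alpha\db L$ for some pair $(L,\alpha)$, then its defect group is crystallographic.
\end{prop}

\begin{proof}
Reducing modulo $p$, we may assume that $\Lambda=k$. By Lemma~\ref{lemma centre}, the centre $Z$ of $B'$ is a Noetherian local domain with residue field $k$. Being the endomorphism ring of a perfect complex over a finite $Z$-algebra, $B'$ is a finite $Z$-module. So $B'$ is Noetherian, satisfies a polynomial identity, and has finitely many simple modules.

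Write $B'=k\db Gb$ and choose $N$ as in Proposition~\ref{prop EM}(1). Let $Q=O_p(G/N)$. As a direct summand of $k\db{G/N}$, the algebra $B'$ is a non-zero free module of finite rank over the local ring $k\db Q$, on either side. Hence $k\db Q$ is Noetherian, and so $Q$ is finitely generated.

Also the abstract group algebra $kQ$ embeds in $B'$, so it satisfies a polynomial identity. By a theorem of Passman \cite[Chapter 5]{Pa}, $Q$ has a subgroup of finite index with finite derived subgroup. Its closure is a finitely generated pro-$p$ group with finite derived subgroup, so it has open centre. Thus $Q$ is virtually abelian.

The group $N$ acts trivially on $B'$. For all sufficiently small open normal subgroups $M$, it therefore acts trivially on a non-zero projective $k[G/M]$-module. So $N$ is a pro-$p'$ group, and the Sylow $p$-subgroups of $G$ are finitely generated and virtually abelian. By Proposition~\ref{prop EM}(2), we may now assume that $G$ has subgroups $T_0$ and $\Delta$ as in Lemma~\ref{lemma Delta}.

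Let $f$ be the sum of the block idempotents of $k\Delta$ covered by $b$, and let $\tau$ be the standard symmetrizing form of $k\Delta$. Define $z\in k\Delta f$ by
\[\tau(za)=\sum_U\operatorname{tr}_U(a)\qquad(a\in k\Delta),\]
where $U$ runs through the simple $k\Delta f$-modules. The element $z$ is fixed by $G$ and annihilates the radical of $k\Delta$. For each primitive idempotent $i$ of $k\Delta f$ we have $\tau(zi)=1$, so $z$ acts non-trivially on every non-zero projective $k\Delta f$-module. One such module is $k[G/T_0]b$. Hence $zb$ is a non-zero element of $Z$.

The blocks under $f$ are conjugate. If they had positive defect, the socle of $k\Delta f$ would lie in its radical, and then $z^2=0$. This is impossible, as $Z$ is a domain. So they have defect zero, and Proposition~\ref{prop reduction} completes the proof.
\end{proof}

\section{Recovering the space group}

Throughout this section we assume that $\Lambda=\OO$ or that $p$ is odd. For a pair $(L,\alpha)$, write $A=\Lambda_\alpha\db L$ and keep the notation $S$ and $Z$. Let $K$ and $F=K^W$ be the fields of fractions of $S$ and $Z$.

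\subsection{Ramification}

For a height one prime $\p$ of $S$, let $I_\p\leq W$ be its inertia group: the elements which stabilize $\p$ and act trivially on $S/\p$. The order of $I_\p$ depends only on $\q=\p\cap Z$, and we denote it by $e(\q)$.

\begin{lemma}\label{lemma tame}
The integer $e(\q)$ is invertible in the residue field of $\q$. In particular $I_\p$ is cyclic.
\end{lemma}

\begin{proof}
Suppose that $\Lambda=\OO$. If $p\notin\p$, the residue field has characteristic zero. Otherwise $\p=pS$, and $I_\p=1$ because $W$ acts faithfully on $k\db T$.

Suppose that $\Lambda=k$, and that $w\in I_\p$ has order $p$. Then $S/\p$ is a quotient of $k\db{T/[T,w]}$, so $[T,w]$ has rank at most one. But $[T,w]$ is a non-zero torsion free module over $\Z_p[\zeta_p]$, so its rank is at least $p-1\geq2$. This is a contradiction.

Finally, an inertia group of invertible order acts faithfully on the one-dimensional cotangent space of $S_\p$, so it is cyclic.
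\end{proof}

\begin{lemma}\label{lemma count}
Let $V$ be a strict henselization of the discrete valuation ring $Z_\q$. Then $A\otimes_ZV$ has exactly $e(\q)$ simple modules.
\end{lemma}

\begin{proof}
The ring $S\otimes_ZV$ is a product of local rings. They are permuted transitively by $W$, and the stabilizer of a factor $S_1$ is an inertia group $I=I_\p$. So $A\otimes_ZV$ is Morita equivalent to a crossed product of $S_1$ with $I$. The maximal ideal of $S_1$ lies in the radical of this crossed product. Factoring it out leaves a twisted group algebra of $I$ over the separably closed residue field $\kappa$ of $S_1$. By Lemma~\ref{lemma tame}, this algebra is $\kappa[X]/(X^{e(\q)}-a)\cong\kappa^{e(\q)}$, for some $a\in\kappa^\times$.
\end{proof}

We add primes to the notation belonging to a second pair $(L',\alpha')$.

\begin{prop}\label{prop cover}
Suppose that $A$ and $A'$ are derived equivalent. Then $S$ and $S'$ can be identified as $\Lambda$-algebras in such a way that $W=W'$, and $\varepsilon\alpha$ and $\varepsilon'\alpha'$ have the same class in $H^2(W,S^\times)$.
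\end{prop}

\begin{proof}
Use the equivalence to identify $Z$ with $Z'$. Let $\q$ and $V$ be as in Lemma~\ref{lemma count}. The semiperfect rings $A\otimes_ZV$ and $A'\otimes_ZV$ are derived equivalent, so they have the same number of simple modules. Hence $e(\q)=e'(\q)$ for every height one prime $\q$ of $Z$.

Embed $K$ and $K'$ in a separable closure of $F$. Let $M$ be their compositum and $\tilde S$ the integral closure of $Z$ in $M$. A height one prime of $\tilde S$ lies over a height one prime $\q$ of $Z$. Let $\tilde I\leq\operatorname{Gal}(M/F)$ be its inertia group. Restriction to $K$ and $K'$ embeds $\tilde I$ in a product $I\times I'$ of inertia groups, and $\tilde I$ maps onto both factors.

By Lemma~\ref{lemma tame} the order of $\tilde I$ is invertible in the residue field, so $\tilde I$ is cyclic. Its exponent divides $e(\q)=|I|=|I'|$. Therefore $\tilde I\to I$ is injective, which says that $M/K$ has trivial inertia at this prime.

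So the finite extension $S\subseteq\tilde S$ is \'etale in codimension one. As $S$ is regular and $\tilde S$ is normal, it is \'etale, by purity of the branch locus \cite[Expos\'e X, Th\'eor\`eme 3.1]{SGA}. The ring $S$ is complete local with algebraically closed residue field, and $\tilde S$ is a domain. Hence $\tilde S=S$ and $K'\subseteq K$. By symmetry $K=K'$. Thus $S=S'$, both being the integral closure of $Z$, and $W=\operatorname{Gal}(K/F)=W'$.

By \eqref{eq crossed}, the algebras $A\otimes_ZF$ and $A'\otimes_ZF$ are the central simple crossed products of $K/F$ with cocycles $\varepsilon\alpha$ and $\varepsilon'\alpha'$. They are derived equivalent over $F$. A tilting complex over a simple algebra has cohomology in only one degree, so they have the same Brauer class. The two cocycles therefore agree in $H^2(W,K^\times)$.

Finally, $S$ is a unique factorization domain, so $K^\times/S^\times$ is the free abelian group on its height one primes. This is a permutation module for $W$, whence $H^1(W,K^\times/S^\times)=0$. So $H^2(W,S^\times)\to H^2(W,K^\times)$ is injective.
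\end{proof}

\subsection{From units to lattices}

We now have two $W$-stable subgroups $T$ and $T'$ of $S^\times$, and in general they are different. To compare them we linearize the unit group. Write $T_\OO=T\otimes_{\Z_p}\OO$. If $\m$ is the maximal ideal of $k\db T$, then $t-1\mapsto t\otimes1$ identifies $\m/\m^2$ with $T_\OO/pT_\OO$.

\begin{lemma}\label{lemma rho}
There is an $\operatorname{Aut}(T)$-equivariant homomorphism $\rho:k\db T^\times\to T_\OO$ such that:
\begin{enumerate}
\item $\rho(t)=t\otimes1$ for $t\in T$, and $\rho(k^\times)=0$;
\item for $x\in\m$, the element $\rho(1+x)$ reduces modulo $p$ to the class of $x$ in $\m/\m^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\partial:\OO\db T\to\OO\db T\otimes_{\Z_p}T$ be the continuous $\OO$-derivation with $\partial t=t\otimes t$ for $t\in T$. For $n\geq0$, let $\mu_n:\OO\db T\otimes_{\Z_p}T\to T_\OO$ be the map which projects the first factor to $\OO[T/T^{p^n}]$ and takes the coefficient of the identity. Checking on group elements gives
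\begin{equation}\label{eq exact}
\mu_n(\partial y)\in p^nT_\OO\qquad\text{for all }y\in\OO\db T.
\end{equation}
For a unit $u$ of $\OO\db T$ put $m_n(u)=\mu_n(u^{-1}\partial u)$. Each $m_n$ is an equivariant homomorphism. If $u\equiv1\pmod p$, then $\log u=py$ for some $y\in\OO\db T$, and $u^{-1}\partial u=p\,\partial y$. So by \eqref{eq exact}, the class of $m_n(u)$ modulo $p^{n+1}$ depends only on $u$ modulo $p$.

Let $\sigma$ be the Frobenius automorphism of $\OO$; it also acts on $T_\OO$. Let $\varphi$ be the $\sigma$-semilinear continuous ring endomorphism of $\OO\db T$ with $\varphi(t)=t^p$. Then
\[\partial\varphi=p(\varphi\otimes1)\partial,\qquad\mu_{n+1}(\varphi\otimes1)=\sigma\mu_n,\]
the second identity because $T$ is torsion free. We have $u^p/\varphi(u)\equiv1\pmod p$. Taking logarithmic derivatives and dividing by $p$, we get
\[u^{-1}\partial u=(\varphi\otimes1)(u^{-1}\partial u)+\partial y\]
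for some $y\in\OO\db T$. By \eqref{eq exact} it follows that $m_{n+1}(u)\equiv\sigma m_n(u)\pmod{p^{n+1}}$.

Hence $\lim_n\sigma^{-n}m_n(u)$ exists, depends only on $u$ modulo $p$, and is congruent to $m_0(u)$ modulo $p$. This limit defines $\rho$. Part (1) holds because $m_n(t)=t\otimes1$ for all $n$ and $\partial$ kills constants. Part (2) holds for $m_0$, and therefore for $\rho$.
\end{proof}

The map $\rho$ takes values in $T_\OO$ rather than in $T$, so we also need a descent statement.

\begin{lemma}\label{lemma descent}
Let $W$ be a finite group, let $T$ and $T'$ be $\Z_pW$-lattices, and let $\varepsilon\in H^2(W,T)$ and $\varepsilon'\in H^2(W,T')$. Suppose that some $\OO W$-isomorphism $f:T_\OO\to T'_\OO$ carries the image of $\varepsilon$ to that of $\varepsilon'$. Then some $\Z_pW$-isomorphism $T\to T'$ carries $\varepsilon$ to $\varepsilon'$.
\end{lemma}

\begin{proof}
The module $\OO$ is the completion of a free $\Z_p$-module with a basis containing $1$. So there is a $\Z_p$-linear map $r:\OO\to\Z_p$ with $r(1)=1$. Then $(1\otimes r)f|_T$ is a $W$-homomorphism $T\to T'$ carrying $\varepsilon$ to $\varepsilon'$. In the same way we get one in the opposite direction.

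Write $T=T_1\oplus T_2$ with $\varepsilon\in H^2(W,T_1)$ and $T_1$ of minimal rank. Any endomorphism $h$ of $T_1$ fixing $\varepsilon$ is invertible. Indeed, by Fitting's lemma $T_1$ is the direct sum of a submodule on which $h$ is invertible and one on which $h$ is topologically nilpotent. The component of $\varepsilon$ in the second is zero, since $|W|$ annihilates cohomology. By minimality, the second summand is zero.

Decompose $T'=T_1'\oplus T_2'$ likewise. The two homomorphisms above give maps $T_1\to T_1'\to T_1$ respecting the classes. Both composites are invertible, so $(T_1,\varepsilon)\cong(T_1',\varepsilon')$.

The Krull--Schmidt theorem for $\OO W$-lattices now gives $(T_2)_\OO\cong(T_2')_\OO$. So the determinant is a non-zero polynomial on $\operatorname{Hom}_W(T_2,T_2')\otimes\mathbb F_p$, and it takes a non-zero value over some finite field. Thus $T_2$ and $T_2'$ become isomorphic over a finite unramified extension of $\Z_p$. Restricting scalars and applying Krull--Schmidt again, we get $T_2\cong T_2'$.
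\end{proof}

\subsection{The classification}

\begin{thm}\label{thm main}
Suppose that $\Lambda=\OO$ or that $p$ is odd.
\begin{enumerate}
\item If $\Lambda_\alpha\db L$ and $\Lambda_{\alpha'}\db{L'}$ are derived equivalent, then $(L,\alpha)\cong(L',\alpha')$. In particular the pair of a block is unique up to isomorphism.
\item Let $B$ be a block with crystallographic defect group and $B'$ any block of a profinite group. Then $B$ and $B'$ are derived equivalent if and only if they are Morita equivalent, and if and only if $B'$ has crystallographic defect group and the same pair as $B$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Make the identifications of Proposition~\ref{prop cover}. The residue map $S^\times\to k^\times$ kills $T$ and $T'$. Applying it to $\varepsilon\alpha$ and $\varepsilon'\alpha'$ gives $\alpha=\alpha'$ in $H^2(W,k^\times)$.

We have $S/pS=k\db T=k\db{T'}$. Let $\rho':S^\times\to T'_\OO$ be reduction modulo $p$ followed by the map of Lemma~\ref{lemma rho} for $T'$. Its restriction to $T$ is a $W$-homomorphism. It is automatically $\Z_p$-linear, since $T'_\OO$ is $p$-adically separated. So it extends to an $\OO W$-homomorphism $f:T_\OO\to T'_\OO$.

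By Lemma~\ref{lemma rho}(2), the reduction of $f$ modulo $p$ is the composite
\[T_\OO/pT_\OO\cong\m/\m^2\cong T'_\OO/pT'_\OO,\]
where $\m$ is the maximal ideal of $S/pS$. Hence $f$ is an isomorphism. By Lemma~\ref{lemma rho}(1),
\[f_*(\varepsilon\otimes1)=\rho'_*(\varepsilon\alpha)=\rho'_*(\varepsilon'\alpha')=\varepsilon'\otimes1\quad\text{in }H^2(W,T'_\OO).\]
Lemma~\ref{lemma descent} now gives a $W$-isomorphism $T\to T'$ carrying $\varepsilon$ to $\varepsilon'$. It extends to an isomorphism $L\to L'$ inducing the identity on $W$, and this is an isomorphism of pairs.

(2) Blocks with the same pair are Morita equivalent by Theorem~\ref{thm existence}, and Morita equivalent blocks are derived equivalent. If $B'$ is derived equivalent to $B$, then it has crystallographic defect group by Proposition~\ref{prop closed}. It has the same pair as $B$ by Theorem~\ref{thm existence} and part (1).
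\end{proof}

Combining Theorems~\ref{thm existence} and~\ref{thm main} gives the following. Its last sentence is a converse, for these defect groups, to the profinite version of Puig's theorem \cite[Theorem 1.1]{EFM}.

\begin{corollary}
Suppose that $\Lambda=\OO$ or that $p$ is odd. If two blocks are derived equivalent and one of them has crystallographic defect group, then their defect groups and their block pro-fusion systems are isomorphic. In particular, a block derived equivalent to $\Lambda\db D$, with $D$ crystallographic, is nilpotent with defect group $D$.
\end{corollary}

\section{Blocks that do not determine their pro-fusion systems}

\subsection{A virtually procyclic defect group}

Our first example uses an outer automorphism which becomes inner on a block, as in the splitting theorem of Koshitani and K\"ulshammer \cite{KK}. Let $Y\cong\Z_2$ be written multiplicatively, with generator $y$. Put
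\[G=A_6\times Y,\qquad H=\{(s,y^n)\in S_6\times Y:\operatorname{sgn}(s)=(-1)^n\}.\]

\begin{thm}\label{thm two}
The principal blocks of $\Z_2\db G$ and $\Z_2\db H$ are isomorphic, and both have defect group $D_8\times\Z_2$. Their block pro-fusion systems are not isomorphic.
\end{thm}

\begin{proof}
The only character of $S_6$ outside the principal $2$-block has degree $16$. It vanishes on odd permutations and restricts to the sum of the two characters of $A_6$ outside the principal block. So $S_6$ and $A_6$ have the same principal block idempotent $b$. Put $B_0=\Z_2A_6b$.

Let $\kappa$ be $b$ times the sum of the $15$ transpositions. It has odd augmentation, so it is a unit of the local ring $Z(\Z_2S_6b)$. It follows that $\Z_2S_6b=B_0\oplus B_0\kappa$, and that $\kappa^2-1$ lies in the radical of $Z(B_0)$. The element $x=\kappa y$ is central in $\Z_2\db Hb$, and
\[\Z_2\db Hb=B_0\db{y^2-1}\oplus B_0\db{y^2-1}x.\]
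Since $x^2-1=\kappa^2(y^2-1)+(\kappa^2-1)$, a change of variable gives $B_0\db{y^2-1}=B_0\db{x^2-1}$. Therefore
\[\Z_2\db Hb=B_0\db{x-1}\cong B_0\db{y-1}=\Z_2\db Gb.\]
These algebras are indecomposable, also over $\OO$, so they are the principal blocks.

Let $D_0=\langle(12),(13)(24),(56)\rangle$, a Sylow $2$-subgroup of $S_6$, and let $P=D_0\cap A_6\cong D_8$. The groups $P\times Y$ and $D=P\times\overline{\langle((56),y)\rangle}$ are Sylow $2$-subgroups of $G$ and $H$. Both are isomorphic to $D_8\times\Z_2$, with torsion subgroup $P$.

In $\F_{P\times Y}(G)$, the element $y$ generates the defect group modulo torsion and is fixed by every morphism defined on it. We show that $\F_D(H)$ has no such element. An element generating $D$ modulo $P$ has the form $(s,y^n)$, with $n$ a unit and $s\in D_0$ odd. So $s$ is a transposition, a product of three disjoint transpositions, or a $4$-cycle. Each of these classes meets $D_0$ in at least two elements. Hence there is $g\in S_6$ with $s\neq s^g\in D_0$. Replacing $g$ by $sg$ if necessary, we may assume that $g\in A_6$. Conjugation by $g$ maps the open subgroup generated by $(s,y^n)$ into $D$ and moves its generator.
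\end{proof}

\begin{corollary}\label{cor finite}
For every $n$ there are two finite groups with isomorphic Sylow $2$-subgroups, whose principal $2$-blocks are isomorphic over $\Z/2^n\Z$ but have non-isomorphic fusion systems.
\end{corollary}

\begin{proof}
Let $G_m$ and $H_m$ be the quotients of $G$ and $H$ by $Y^{2^m}$, where $m\geq3$. Their principal blocks are
\[B_0[y]/(y^{2^m}-1)\qquad\text{and}\qquad B_0[x]/(x^{2^m}-\kappa^{2^m}).\]
The unit group of $Z(B_0)/2^nZ(B_0)$ is a finite $2$-group. So $\kappa^{2^m}\equiv1\pmod{2^n}$ for large $m$, and the two blocks are then isomorphic modulo $2^n$. The fusion system of $G_m$ fixes an element of order $2^m$. Every element of order $2^m$ in the Sylow subgroup of $H_m$ has odd first coordinate, so it is moved, as in the proof of Theorem~\ref{thm two}.
\end{proof}

\subsection{A torsion free nilpotent defect group}

Now let $p$ be odd. Let $\omega$ be the determinant form on $U=\Z_p^2$. For $\nu\in\Z_p^\times$, let $N_\nu$ be the set $U\times\Z_p$ with multiplication
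\[(u,a)(u',a')=\bigl(u+u',\,a+a'+\tfrac12\nu\,\omega(u,u')\bigr),\]
and put $z=(0,1)$. The group $\mathrm{SL}_2(\Z_p)$ acts on $N_\nu$ through the first coordinate. Fix a quaternion subgroup $Q\leq\mathrm{SL}_2(\Z_p)$ of order $8$. Define
\[R_\nu=(N_1\times N_\nu)/\overline{\langle(z,z^{-1})\rangle},\qquad G_\nu=R_\nu\rtimes Q,\]
with $Q$ acting diagonally.

Choose $g\in\mathrm{GL}_2(\Z_p)$ of determinant $\nu$. Then $(u,a)\mapsto(gu,a)$ is an isomorphism $N_\nu\to N_1$. So $R_\nu\cong R_1$, the Heisenberg group of dimension $5$. Under this isomorphism $q\in Q$ acts on the two factors by $q$ and $gqg^{-1}$. The normal Sylow subgroup $R_\nu$ contains its centralizer in $G_\nu$. So $\OO\db{G_\nu}$ is a single block, with pro-fusion system $\F_{R_\nu}(G_\nu)$.

\begin{thm}\label{thm odd}
For every $\nu\in\Z_p^\times$ we have $\OO\db{G_\nu}\cong\OO\db{G_1}$. If $\nu$ is not a square, then $\F_{R_\nu}(G_\nu)\not\cong\F_{R_1}(G_1)$.
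\end{thm}

\begin{proof}
Write $N=N_1$, and let $\m$ and $I$ be the radical and the augmentation ideal of $\OO\db N$. Let $\Gamma$ be the group of continuous $\OO$-algebra automorphisms of $\OO\db N$ which fix $z$ and preserve $I$. It acts on $I/\m I=U\otimes k$, and we call this action the linear part.

The group $N$ is the free pro-$p$ group of class two on generators $x,y$ with $[x,y]=z$. For $c\in\OO$ the unit $v=1+c(x-1)$ commutes with $x$, so $[x,yv]=z$. Hence $x\mapsto x$, $y\mapsto yv$ defines an element of $\Gamma$, whose inverse is $x\mapsto x$, $y\mapsto yv^{-1}$. (These are the elementary transformations of a quantum torus; compare \cite{KSo}.) Its linear part is an elementary matrix with entry $c$ modulo $p$. Interchanging the roles of $x$ and $y$, we see that every element of $\mathrm{SL}_2(k)$ is a linear part.

Choose $\theta_1\in\Gamma$ with linear part $\bar\nu^{-1/2}\bar g\in\mathrm{SL}_2(k)$, where bars denote reduction modulo $p$. The two homomorphisms $Q\to\Gamma$ given by
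\[q\mapsto\theta_1q\theta_1^{-1}\qquad\text{and}\qquad q\mapsto gqg^{-1}\]
have the same linear part. The kernel $\Gamma_0$ of the linear part acts trivially on $\m/\m^2$. It is complete for the filtration by the normal subgroups of $\Gamma$ acting trivially modulo $\m^i$, and the successive quotients are abelian of exponent $p$. The first cohomology of $Q$ vanishes on each of them, as $p\nmid|Q|$. So the two homomorphisms are conjugate under $\Gamma_0$.

We obtain $\theta\in\Gamma$ with $\theta q\theta^{-1}=gqg^{-1}$ for all $q\in Q$. The automorphism $1\otimes\theta$ of $\OO\db{N\times N}$ fixes $(z,z^{-1})$, so it descends to $\OO\db{R_1}$. There it intertwines the two actions of $Q$. Therefore $\OO\db{G_1}\cong\OO\db{G_\nu}$.

For the second statement, identify the Frattini quotient of $R_\nu$ with $\mathbb F_p^2\otimes\mathbb F_p^2$. Here $Q$ acts on the first factor, and the commutator form is $\omega\otimes\operatorname{diag}(1,\bar\nu)$. The automizer of $R_\nu$ in the pro-fusion system acts on this space as $Q\otimes1$.

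An isomorphism of pro-fusion systems therefore induces a linear map $h$ which normalizes $Q\otimes1$ and respects the commutator forms up to a scalar $\lambda\in\mathbb F_p^\times$. Since $Q$ spans $M_2(\mathbb F_p)$, the Skolem--Noether theorem shows that $h=h_1\otimes h_2$. Thus
\[\det(h_1)\,h_2^{\mathsf T}\operatorname{diag}(1,\bar\nu)\,h_2=\lambda\operatorname{diag}(1,1).\]
Taking determinants, we find that $\bar\nu$ is a square in $\mathbb F_p$. Hence $\nu$ is a square.
\end{proof}

\section{Open questions}\label{section questions}

The hypothesis that $\Lambda=\OO$ or $p$ is odd entered only through Lemma~\ref{lemma tame}. For $\Lambda=k$ and $p=2$, that lemma still holds if no element $w$ of the point group has $[T,w]$ of rank one. So Theorem~\ref{thm main}(1) remains true when both point groups satisfy this condition. Otherwise the ramification is wild, and our argument does not recover the cover $S$.

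\begin{question}
For $p=2$, does the derived equivalence class of $k_\alpha\db L$ always determine $(L,\alpha)$?
\end{question}

In both examples of Theorem~\ref{intro B} the defect groups are isomorphic, although the pro-fusion systems are not.

\begin{question}
Let two blocks over $\OO$ be Morita equivalent, with $p$-adic analytic defect groups having no non-trivial finite normal subgroup. Are these defect groups isomorphic?
\end{question}

Finally, the finite groups in Corollary~\ref{cor finite} depend on $n$. So the corollary gives no example of finite groups with Morita equivalent blocks over $\OO$ and different fusion systems, and we do not know whether one exists.

\end{document}
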